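# A short proof of the local limit theorems for energy fluxes of infinitely divisible random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Márquez-Urbina and Sauri found the small-scale limits of nonlinear surface integrals of the field $X(p)=\int_{A+p}F(p,q)\,L(dq)$. We give a short proof of their stable limit theorem and of its finite-variation companion. The idea is to consider only finitely many translates of $A$ at a time. The Gauss–Green formula bounds the cells they cut out, and the same formula forces all the bounds to be asymptotically sharp. No Steiner formula or stochastic Fubini theorem is needed, and the proof works under weaker hypotheses.

## 1. Results

### Setting

Let $d\ge2$. Let $L$ be a homogeneous $\mathbb R^m$-valued Lévy basis on $\mathbb R^d$, defined on $(\Omega,\mathcal F,\mathbb P)$, with triplet $(\gamma,\Sigma,\nu)$ for the truncation $1_{\{|z|\le1\}}$. Let $F:\mathbb R^d\times\mathbb R^d\to\mathbb R^{d\times m}$ be $C^1$, let $A\subset\mathbb R^d$ be compact, and take a jointly measurable version of
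$$X(p)=\int_{A+p}F(p,q)\,L(dq).$$
Let $\mathcal M$ be the space of finite $\mathbb R^d$-valued Borel measures $\mu=(\mu_1,\dots,\mu_d)$ on $\mathbb R^d$ with bounded support. Given $p_0\in\mathbb R^d$ and $\phi:\mathbb R^d\to\mathbb R^d$, put
$$Z_r(\mu)=\int\big[\phi(X(p_0+ry))-\phi(X(p_0))\big]\cdot\mu(dy),\qquad\mu\in\mathcal M.$$
Fluxes correspond to $\mu$ being surface measure times the unit normal. We write $|\cdot|$ for Euclidean norm, Lebesgue measure and total variation measure.

The assumption on the noise is that of [MS].

**(A$_\alpha$)** One of the following holds.

- $\alpha=2$ and $\Sigma\ne0$.
- $1<\alpha<2$, $\Sigma=0$, and $\nu(B)=\int_{\mathbb S^{m-1}}\int_0^\infty1_B(su)\,\rho_u(ds)\lambda(du)$ with $\lambda$ finite. The function $s^\alpha\rho_u((s,\infty))$ is bounded for $(s,u)\in(0,1]\times\mathbb S^{m-1}$, and for $\lambda$-a.e. $u$ it has a limit $K(u)$ as $s\downarrow0$.

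The limiting strictly stable exponents are $\psi_2(w)=-\frac12w\cdot\Sigma w$ and, for $\alpha<2$,
$$\psi_\alpha(w)=\int_{\mathbb S^{m-1}}\int_0^\infty\big(e^{\mathrm isw\cdot u}-1-\mathrm isw\cdot u\big)\frac{ds}{s^{1+\alpha}}\,\alpha K(u)\lambda(du).$$

The assumption on $A$ is that it has null boundary and finite perimeter.

**(G)** $|\partial A|=0$, and there are a finite measure $\sigma$ on $\partial A$ and a Borel unit vector field $n$ such that
$$\int_A\nabla g\,dq=\int g\,n\,d\sigma\qquad\text{for all }g\in C^1(\mathbb R^d).$$

Let $\Lambda$ be a Lévy basis on $\mathbb R\times\partial A$, independent of $\mathcal F$, with exponent $\psi_\alpha$ and control measure $ds\,\sigma(dx)$. Define
$$\kappa_\mu(s,x)=F(p_0,p_0+x)^{\top}\!\int\big(1_{\{s<y\cdot n(x)\}}-1_{\{s<0\}}\big)\mu(dy),\qquad Y(\mu)=\int\kappa_\mu\cdot d\Lambda.$$
The integral exists because $\kappa_\mu$ is bounded and vanishes for large $|s|$. We say that $\xi_r\to\xi$ *stably* if $(\zeta,\xi_r)\to(\zeta,\xi)$ in law for every $\mathcal F$-measurable random vector $\zeta$.

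**Theorem 1.** *Assume (G) and (A$_\alpha$), and let $\phi$ be differentiable and of polynomial growth. Then, as $r\downarrow0$,*
$$r^{-1/\alpha}Z_r(\mu)\longrightarrow\sum_{i,j=1}^dD\phi(X(p_0))_{ij}\,Y(\mu_ie_j)$$
*stably, jointly for any finite family of $\mu\in\mathcal M$.*

**Theorem 2.** *Assume (G), $\Sigma=0$ and $\int(1\wedge|z|)\,\nu(dz)<\infty$, and let $\phi$ be $C^1$. Put $\gamma_0=\gamma-\int_{|z|\le1}z\,\nu(dz)$, and let $DX(p)$ be the matrix with $k$th column*
$$\int_{A+p}\partial_{q_k}F(p,q)\gamma_0\,dq+\int_{A+p}\partial_{p_k}F(p,q)\,L(dq).$$
*Then $r^{-1}Z_r(\mu)\to\int\big(D\phi(X(p_0))DX(p_0)y\big)\cdot\mu(dy)$ in probability for every $\mu\in\mathcal M$.*

### Previous work and what is new

Sauri [Sa] proved results of this type for flux and circulation around circles in the plane, with $\phi$ the identity. The best previous results are those of Márquez-Urbina and Sauri [MS, Theorems 2 and 3]. They are the case of Theorems 1 and 2 in which $A$ is *gentle*, $\phi$ is $C^2$ with polynomially bounded derivatives, and $\mu$ has an $L^2$ density on a dilated Lipschitz surface. Section 6 verifies this, including the form of the limit. I know of no proof other than theirs.

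The main contribution here is the simpler proof. The weaker hypotheses are a by-product. The two proofs of the stable limit compare as follows.

| Task | In [MS] | Here |
|---|---|---|
| Geometry near $\partial A$ | Steiner formula and dilation theorem of [KR1], touching-ball estimates, a slicing theorem | Gauss–Green formula |
| Surface integral | Stochastic Fubini theorem and a three-part decomposition | Riemann sums |
| Stable limit of the noise | Convergence of triplets, a theorem of [Iv], a replacement argument from [Sa] | Dominated convergence |
| Stability of the convergence | An argument from [Sa] | Zero–one law |

As in [MS], we split the noise, rescale its exponent and linearize $\phi$. Lemma 3 is a localized form of the volume asymptotics of Galerne [Ga] (two translates) and Kiderlen and Rataj [KR2] (finitely many translates). We prove it directly. Passing from finite-dimensional limits to integrals is a standard device [CK], as is deducing stable convergence from a trivial tail [AE]. No result of these papers is used.

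### Standard facts

Besides textbook measure theory and probability, we use two facts about Lévy bases.

*Characteristic functions* [RR]. If a basis $L'$ has exponent $\psi$ and control measure $c$, and $g$ is bounded and vanishes outside a set of finite $c$-measure, then
$$\mathbb E\exp\Big(\mathrm i\int g\cdot dL'\Big)=\exp\int\psi(g)\,dc.\tag{1}$$

*The Lévy–Itô decomposition* [Pe]. There is a Poisson process $\{(q_l,z_l)\}$ with intensity $dq\,\nu(dz)$ such that
$$L=\gamma\,dq+L_0+\sum_{|z_l|>1}z_l\delta_{q_l},$$
where $L_0$ is a homogeneous basis with exponent
$$\psi_0(w)=-\tfrac12w\cdot\Sigma w+\int_{|z|\le1}(e^{\mathrm iw\cdot z}-1-\mathrm iw\cdot z)\,\nu(dz).$$
Under the hypotheses of Theorem 2, $L=\gamma_0\,dq+\sum_lz_l\delta_{q_l}$, and $\sum_{q_l\in B}|z_l|<\infty$ a.s. for bounded $B$.

In Sections 2–5 we take $p_0=0$, by translating $L$ and both arguments of $F$. Also $0<r\le1$, and constants $C$ never depend on $r$.

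## 2. Finitely many translates of $A$

For $g\in C^1$, differentiate $\theta\mapsto\int_Ag(q+a+\theta(b-a))\,dq$ and apply (G). This gives
$$\int g\,(1_{A+b}-1_{A+a})\,dq=\int_0^1\!\!\int g\big(x+a+\theta(b-a)\big)\,(b-a)\cdot n(x)\,\sigma(dx)\,d\theta.\tag{2}$$
Both sides integrate $g$ against finite signed measures, so (2) holds for all bounded Borel $g$. Taking $g=1_{A+b}-1_{A+a}$ yields
$$|(A+a)\triangle(A+b)|\le\sigma(\partial A)\,|a-b|.\tag{3}$$

Fix $y_0,\dots,y_k\in\mathbb R^d$. Throughout, $I$ ranges over the nonempty proper subsets of $\{0,\dots,k\}$. Define cells, and their one-dimensional analogues, by
$$C_I^r=\{q:\ q\in A+ry_i\iff i\in I\},\qquad E_I(x)=\{s\in\mathbb R:\ s<y_i\cdot n(x)\iff i\in I\}.$$
The intervals $E_I(x)$ partition $[\min_iy_i\cdot n(x),\max_iy_i\cdot n(x))$. Their lengths are
$$\ell_I(x)=\min_{i\in I,\,j\notin I}\big((y_i-y_j)\cdot n(x)\big)^+.$$

**Lemma 3.** *As $r\downarrow0$, the measures $\tau_I^r=r^{-1}1_{C_I^r}\,dq$ converge weakly to $\ell_I\,\sigma$.*

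*Proof.* These measures are carried by a fixed ball and have bounded mass by (3). By compactness it suffices to identify their limits $\tau_I$ along a sequence $r\downarrow0$ on which all of them converge.

Let $g\ge0$ be bounded and continuous, and let $i\in I$, $j\notin I$. Apply (2) to $g1_{C_I^r}$ with $a=ry_j$ and $b=ry_i$. The left side is $r\int g\,d\tau_I^r$. Bound the right side by taking the positive part of $(b-a)\cdot n$ and dropping the indicator. In the limit,
$$\int g\,d\tau_I\le\int g\,\big((y_i-y_j)\cdot n\big)^+d\sigma.$$
Hence $\tau_I=v_I\sigma$ with $0\le v_I\le\ell_I$.

Now let $i,j$ be arbitrary and apply (2) to $g$ itself. Since $1_{A+ry_i}-1_{A+ry_j}\le\sum_I1_{C_I^r}$, the limit gives
$$\int g\,(y_i-y_j)\cdot n\,d\sigma\le\int g\sum_Iv_I\,d\sigma.$$
Therefore, $\sigma$-a.e.,
$$\sum_Iv_I\ \ge\ \max_{i,j}\,(y_i-y_j)\cdot n\ =\ \sum_I\ell_I.$$
Together with $v_I\le\ell_I$, this forces $v_I=\ell_I$ for every $I$. ∎

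## 3. The noise

In Sections 3 and 4 we assume (G) and (A$_\alpha$).

**Lemma 4.** *We have $|\psi_0(w)|\le C|w|^\alpha$, and $\Psi_r(w):=r\psi_0(r^{-1/\alpha}w)\to\psi_\alpha(w)$ locally uniformly as $r\downarrow0$.*

*Proof.* Let $\alpha=2$. The inequality $|e^{\mathrm iv}-1-\mathrm iv|\le\min(v^2,2|v|)$ gives the bound. With dominated convergence it also gives
$$\sup_{|w|\le R}|\Psi_r(w)-\psi_2(w)|\le\int_{|z|\le1}\min\big(R^2|z|^2,\,2R\sqrt r\,|z|\big)\,\nu(dz)\to0.$$

Let $\alpha<2$. Since $e^{\mathrm itv}-1-\mathrm itv=\int_0^t\mathrm iv(e^{\mathrm isv}-1)\,ds$, Fubini's theorem gives
$$\Psi_r(w)=\int_{\mathbb S^{m-1}}\int_0^\infty\mathrm i(w\cdot u)(e^{\mathrm isw\cdot u}-1)\;r\rho_u\big((r^{1/\alpha}s,1]\big)\,ds\,\lambda(du).$$
The same formula, with the weight $r\rho_u((r^{1/\alpha}s,1])$ replaced by $K(u)s^{-\alpha}$, gives $\psi_\alpha(w)$. By (A$_\alpha$), the weight is at most $Cs^{-\alpha}$ and tends to $K(u)s^{-\alpha}$ a.e. For $|w|\le R$, the other factor has modulus at most $R\min(2,Rs)$, and
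$$\int_0^\infty R\min(2,Rs)\,s^{-\alpha}\,ds=CR^\alpha<\infty.$$
Dominated convergence gives the limit uniformly in $|w|\le R$. Taking $r=1$ and $R=|w|$ gives the bound. ∎

It follows that, for bounded $g$ with bounded support,
$$\mathbb E\Big|\int g\cdot dL_0\Big|\le C\|g\|_{L^\alpha}.\tag{4}$$
Indeed, let $\|g\|_{L^\alpha}=1$ and $\xi=\int g\cdot dL_0$. By (1) and Lemma 4,
$$\mathbb E|\xi|=\frac2\pi\int_0^\infty\frac{1-\operatorname{Re}\mathbb Ee^{\mathrm it\xi}}{t^2}\,dt\le\frac2\pi\int_0^\infty\frac{\min(2,Ct^\alpha)}{t^2}\,dt<\infty.$$

Put $X_0(p)=\int_{A+p}F(p,q)\,L_0(dq)$.

**Lemma 5.** *For $p,p'$ in a fixed bounded set and each even integer $\beta\ge2$,*
$$\mathbb E|X_0(p)-X_0(p')|\le C|p-p'|^{1/\alpha},\qquad\mathbb E|X_0(p)-X_0(p')|^\beta\le C_\beta|p-p'|.$$

*Proof.* Each coordinate of the increment has the form $\int g\cdot dL_0$ with
$$|g|\le C|p-p'|\,1_{A+p}+C\,1_{(A+p)\triangle(A+p')}.$$
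By (3), $\int|g|^j\,dq\le C_j|p-p'|$ for every real $j\ge1$. The case $j=\alpha$ and (4) give the first bound.

By (1), $\int g\cdot dL_0$ has mean zero, and for $j\ge2$ its $j$th cumulant has modulus at most $C\int|g|^j\,dq$. The $\beta$th moment is a polynomial in the cumulants with no constant term. This gives the second bound. ∎

In particular, $X_0$ is continuous in probability, so it has a jointly measurable version. By Fubini's theorem, integrals against $\mu$ are a.s. independent of the measurable version chosen.

## 4. Proof of Theorem 1

Put
$$\xi_r(\mu)=r^{-1/\alpha}\int\big(X_0(ry)-X_0(0)\big)\cdot\mu(dy),\qquad J(\mu)=\iint\psi_\alpha(\kappa_\mu)\,ds\,d\sigma.$$
By (1), $\mathbb Ee^{\mathrm iY(\mu)}=e^{J(\mu)}$. Steps 1 and 2 show that, for every bounded complex $\mathcal F$-measurable $V$,
$$\mathbb E\big[Ve^{\mathrm i\xi_r(\mu)}\big]\to\mathbb E[V]\,e^{J(\mu)}.\tag{5}$$

**Step 1: finitely supported $\mu$.** Let $\mu=\sum_{i=0}^ka_i\delta_{y_i}$. An atom at $0$ affects neither side of (5), so we may assume $\sum_ia_i=0$. Then $\xi_r(\mu)=r^{-1/\alpha}\sum_ia_i\cdot X_0(ry_i)$.

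Replace each $F(ry_i,q)$ by $F(0,q)$. By (4), this changes $\xi_r(\mu)$ by $O(r^{1-1/\alpha})=o(1)$ in $L^1$. The result is
$$\eta_r=r^{-1/\alpha}\sum_I\int_{C_I^r}w_I\cdot dL_0,\qquad w_I(q)=F(0,q)^\top\sum_{i\in I}a_i.$$
The cells are disjoint, so (1) and Lemmas 3 and 4 give
$$\mathbb Ee^{\mathrm i\eta_r}=\exp\sum_I\int\Psi_r(w_I)\,d\tau_I^r\ \longrightarrow\ \exp\sum_I\int\psi_\alpha(w_I)\,\ell_I\,d\sigma=e^{J(\mu)}.$$
The last equality holds because $\kappa_\mu(\cdot,x)$ equals $w_I(x)$ on $E_I(x)$ and vanishes outside these intervals.

It remains to insert $V$. Fix $R>\max_i|y_i|$. All the cells lie in $U_r=\{q:\operatorname{dist}(q,\partial A)\le Rr\}$. Thus $\eta_r$ is measurable for the completed $\sigma$-field $\mathcal G_r$ generated by the restriction of $L_0$ to $U_r$.

Since $|\partial A|=0$, the field $\mathcal G_{1/N}$ is generated by the independent restrictions of $L_0$ to the shells $U_{1/j}\setminus U_{1/(j+1)}$, $j\ge N$. By Kolmogorov's zero–one law, $\bigcap_r\mathcal G_r$ is trivial. Backward martingale convergence then gives $\mathbb E[V\mid\mathcal G_r]\to\mathbb EV$ in $L^1$. Hence
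$$\big|\mathbb E[Ve^{\mathrm i\eta_r}]-\mathbb EV\,\mathbb Ee^{\mathrm i\eta_r}\big|\le\mathbb E\big|\mathbb E[V\mid\mathcal G_r]-\mathbb EV\big|\to0,$$
and (5) follows.

**Step 2: general $\mu$.** For $0<\delta\le1$, let $\mu^\delta$ be the image of $\mu$ under coordinatewise rounding to $\delta\mathbb Z^d$. It has finite support, and Lemma 5 gives
$$\sup_r\mathbb E|\xi_r(\mu)-\xi_r(\mu^\delta)|\le C\delta^{1/\alpha}.$$
As $\delta\downarrow0$, we have $\kappa_{\mu^\delta}(s,x)\to\kappa_\mu(s,x)$ unless $|\mu|$ charges the hyperplane $\{y:y\cdot n(x)=s\}$. For each $x$ this excludes only countably many $s$. The kernels are uniformly bounded and vanish outside a common bounded range of $s$, so $J(\mu^\delta)\to J(\mu)$. Applying Step 1 to $\mu^\delta$ and then letting $\delta\downarrow0$ proves (5).

Both $\xi_r$ and $Y$ are linear in $\mu$. Apply (5) to linear combinations of measures, with $V=e^{\mathrm i\theta\cdot\zeta}$. Lévy's continuity theorem yields
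$$\xi_r(\mu)\to Y(\mu)\quad\text{stably, jointly for finitely many }\mu.\tag{6}$$

**Step 3: drift, large jumps and $\phi$.** We have $X=X_0+S$, where
$$S(p)=\int_AF(p,p+q)\gamma\,dq+\sum_{|z_l|>1}1_{A+p}(q_l)F(p,q_l)z_l.$$
Almost surely, the points $q_l$ with $|z_l|>1$ are locally finite and none lies on $\partial A$. So $S$ is locally bounded, and the indicators are constant for $p$ in a random neighbourhood of $0$. Consequently, a.s. $S(ry)-S(0)=O(r)$, uniformly on the support of $\mu$.

Choose an even $\beta\ge2$ at least as large as the growth order of $\phi$, and put $\Delta_r(y)=X(ry)-X(0)$. By Lemma 5 and the bounds on $S$, the following integrals are a.s. finite and satisfy
$$\int|\Delta_r|\,d|\mu|=O_{\mathbb P}(r^{1/\alpha}),\qquad\int|\Delta_r|^\beta\,d|\mu|=O_{\mathbb P}(r).\tag{7}$$
For each $\varepsilon>0$ there is a finite random variable $C_\varepsilon$ such that
$$|\phi(X(0)+h)-\phi(X(0))-D\phi(X(0))h|\le\varepsilon|h|+C_\varepsilon|h|^\beta\qquad(h\in\mathbb R^d).$$
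This follows from differentiability for small $h$, and from polynomial growth for all other $h$.

Take $h=\Delta_r(y)$ and integrate against $|\mu|$. By (7), $Z_r(\mu)$ is well defined, and its linearization error is at most $\varepsilon\,O_{\mathbb P}(r^{1/\alpha})+C_\varepsilon O_{\mathbb P}(r)$. Since $\alpha>1$ and $\varepsilon$ is arbitrary, the error is $o_{\mathbb P}(r^{1/\alpha})$. So is the contribution of $S$ to the linear term. Therefore
$$r^{-1/\alpha}Z_r(\mu)=\sum_{i,j}D\phi(X(0))_{ij}\,\xi_r(\mu_ie_j)+o_{\mathbb P}(1).$$
The matrix $D\phi(X(0))$ is $\mathcal F$-measurable, so (6) and the continuous mapping theorem complete the proof. ∎

## 5. Proof of Theorem 2

Use the pathwise version of $X$ given by $L=\gamma_0\,dq+\sum_lz_l\delta_{q_l}$. Freeze the set of contributing jumps by defining
$$T(p)=\int_AF(p,p+q)\gamma_0\,dq+\sum_{q_l\in A}F(p,q_l)z_l.$$
Since $\sum_{q_l\in A}|z_l|<\infty$, the field $T$ is a.s. $C^1$, with $T(0)=X(0)$ and Jacobian $DX(0)$ at $0$. By the chain rule, the asserted limit holds a.s. when $X$ is replaced by $T$ in $Z_r(\mu)$.

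Both fields are a.s. locally bounded, and $\phi$ is locally Lipschitz. It therefore suffices to show that
$$\int|X(ry)-T(ry)|\,|\mu|(dy)=o_{\mathbb P}(r).$$
The left side is at most
$$C\int\sum_l|z_l|\,1_{A\triangle(A+ry)}(q_l)\,|\mu|(dy).$$
Fix $\varepsilon>0$. The points with $|z_l|>\varepsilon$ are locally finite and avoid $\partial A$, so a.s. they contribute nothing for small $r$. By (3), the contribution of the other points has expectation at most $Cr\int_{|z|\le\varepsilon}|z|\,\nu(dz)$, with $C$ independent of $\varepsilon$. Apply Markov's inequality and let $\varepsilon\downarrow0$. ∎

## 6. Recovering the statements of [MS]

**Gentle sets satisfy (G).** A compact set $A$ is gentle if two conditions hold:

- the reduced normal bundle of $\partial A$ has finite $\mathcal H^{d-1}$-measure;
- $\mathcal H^{d-1}$-a.e. $x\in\partial A$ lies in two nondegenerate closed balls, one contained in $A$ and one in $\overline{A^c}$.

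Every such $x$ is the projection of a point of the bundle. Hence $\mathcal H^{d-1}(\partial A)<\infty$, and in particular $|\partial A|=0$.

We use the Gauss–Green theorem in its standard form [Fe, 4.5.6 and 4.5.11], [EG, §§5.8 and 5.11]. It states that if $A$ is compact and $\mathcal H^{d-1}(\partial A)<\infty$, then the formula in (G) holds with $n$ the measure-theoretic outer normal and $\sigma$ the restriction of $\mathcal H^{d-1}$ to the set where this normal exists. A unit vector $n$ is that normal at $x$ when $A\triangle\{q:(q-x)\cdot n<0\}$ has density $0$ at $x$.

At a point $x$ as above, the two balls have disjoint interiors and so are tangent at $x$. The first lies in $A$, and the second meets $A$ only within the null set $\partial A$. Thus the measure-theoretic normal exists and equals the outer normal $n_A(x)$ of the first ball. So (G) holds with $\sigma=\mathcal H^{d-1}|_{\partial A}$ and $n=n_A$.

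**The functional.** Let $M$ be the boundary of a bounded Lipschitz domain, let $f\in L^2(\mathcal H^{d-1}|_M;\mathbb R^d)$, and let $t\ge0$. Let $\mu_{t,f}$ be the image of $f\,\mathcal H^{d-1}|_M$ under $y\mapsto ty$. It belongs to $\mathcal M$ because $\mathcal H^{d-1}(M)<\infty$. Then
$$Z_r(\mu_{t,f})=\int_M\big[\phi(X(p_0+rty))-\phi(X(p_0))\big]\cdot f(y)\,\mathcal H^{d-1}(dy),$$
which is the functional $Z^{\phi,r}(t,f)$ of [MS].

**The limit.** Put $h_M(v)=\max_{y\in M}y\cdot v$. Restrict $\Lambda$ to $\{\pm s>0,\ h_M(\pm n(x))>0\}$, and let $\Lambda^\pm$ be the image of this restriction under
$$(s,x)\mapsto\big(|s|/h_M(\pm n(x)),\ p_0+x,\ \pm n(x)\big).$$
The bases $\Lambda^+$ and $\Lambda^-$ are independent and have exponent $\psi_\alpha$. Their control measures are $h_M(\pm n(x))^+\,ds\,\mathcal H^{d-1}(dx)$, placed at the points $(s,p_0+x,\pm n(x))$ with $s>0$. They are therefore the bases $\Lambda_\alpha^\pm$ of [MS]. The limit field there is
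$$Y^\alpha(t,f)=\int_{\{0<s\le t\}}G\cdot(d\Lambda^+-d\Lambda^-),\qquad G(s,x,v)=F(p_0,x)^\top\!\int_Mf(y)1_{\{ty\cdot v\ge h_M(v)s\}}\,\mathcal H^{d-1}(dy),$$
with each basis integrated over the set carrying its control measure.

For $\pm s>0$, apart from countably many $s$ for each $x$, our kernel is
$$\kappa_{\mu_{t,f}}(s,x)=\pm F(p_0,p_0+x)^\top\!\int_Mf(y)1_{\{ty\cdot(\pm n(x))\ge|s|\}}\,\mathcal H^{d-1}(dy).$$
It vanishes when $|s|>t\,h_M(\pm n(x))$. The change of variables above thus gives $Y(\mu_{t,f})=Y^\alpha(t,f)$ a.s. Theorem 1 now reads
$$r^{-1/\alpha}Z^{\phi,r}(t,f)\longrightarrow\sum_{i,j=1}^dD\phi(X(p_0))_{ij}\,Y^\alpha\big(t,(e_j\otimes e_i)f\big),$$
stably and jointly for finitely many pairs $(t,f)$, since $(e_j\otimes e_i)f=f_ie_j$. This is the main theorem of [MS], their Theorem 2. The same substitution in our Theorem 2 gives their Theorem 3.
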